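# Singular matrix tuples are not the null cone of any group, and have no small symmetric null-cone model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makam and Wigderson proved that, for $n,m\ge3$, the variety $\mathrm{SING}_{n,m}$ of $m$-tuples of $n\times n$ matrices spanning only singular matrices is not the null cone of a reductive group acting linearly on its ambient space. We strengthen this in two ways. First, $\mathrm{SING}_{n,m}$ is not isomorphic to the null cone of any linear group on any space. This answers their question about non-reductive groups. Second, we determine, up to a polynomial, the least dimension of a representation of a reductive group whose null cone pulls back to $\mathrm{SING}_{n,m}$ under a symmetry-respecting polynomial map. For $m=n$ this dimension is $2^{\Theta(n)}$, with no restriction on the degree of the map.

## 1. Introduction

We work over $\mathbb C$. Let $V=\mathrm{Mat}_n^m=\mathbb C^m\otimes\mathbb C^n\otimes\mathbb C^n$. For $X\in V$ write $X(t)=\sum_i t_iX_i$, and put
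$$\mathrm{SING}=\mathrm{SING}_{n,m}=\{X\in V:\det X(t)\equiv0\}.$$
We call the tuples in $\mathrm{SING}$ *singular*. Testing membership in $\mathrm{SING}$ is symbolic determinant identity testing, also known as Edmonds' problem.

For a finite-dimensional space $W$ and a nonempty subsemigroup $\Gamma\subseteq GL(W)$, the *null cone* is
$$\mathcal N_\Gamma=\{w\in W:0\in\overline{\Gamma w}\}.$$
Closures are Euclidean unless stated otherwise. The non-commutative analogue of $\mathrm{SING}$ is the null cone of $SL_n\times SL_n$ on $V$, and this fact underlies the efficient algorithms for it.

### Previous results

Makam and Wigderson proved the following two theorems. Numbering refers to the arXiv version of [MW].

* **[MW, Theorem 1.8].** For $n,m\ge3$, no reductive group acting linearly on $V$ has null cone $\mathrm{SING}$.
* **[MW, Theorem 1.13].** The group of linear automorphisms of $V$ preserving $\mathrm{SING}$ is $G_{n,m}\cup G_{n,m}\tau$. Here $G_{n,m}$ is the image of $GL_m\times GL_n\times GL_n$, and $\tau$ transposes every $X_i$.

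They ask whether a non-reductive group can have null cone $\mathrm{SING}$ [MW, Problem 12.5]. They also note that their question concerns the given embedding in $V$ [MW, Remark 1.3]. In particular, their theorem does not exclude reducing $\mathrm{SING}$ to a null cone in a slightly larger space.

Vill, Michałek and Taveira Blomenhofer [VMB] later answered a different question of [MW], on the ideal of $\mathrm{SING}$. To my knowledge, [MW, Theorem 1.8] has remained the strongest result on realizing $\mathrm{SING}$ by null cones.

### New results

**Theorem A.** *Let $n,m\ge3$. Let $W$ be any finite-dimensional vector space and $\Gamma$ any subgroup, or even subsemigroup, of $GL(W)$. Then $\mathcal N_\Gamma$ is not a closed subvariety of $W$ isomorphic to $\mathrm{SING}_{n,m}$. The same holds if $\mathcal N_\Gamma$ is defined using Zariski closures.*

Here $\Gamma$ need not be reductive, algebraic or closed. The case $W=V$ answers [MW, Problem 12.5] in the negative.

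The second theorem concerns reductions. Put $H=SL_m\times SL_n\times SL_n$. For a reductive group $G\subseteq GL(W)$, let $I_G\subseteq\mathbb C[W]$ be the ideal generated by the homogeneous invariants of positive degree. Its zero set is $\mathcal N_G$.

**Definition.** A *model* of $\mathrm{SING}$ consists of a reductive group $G\subseteq GL(W)$ and a polynomial map $\Phi:V\to W$, of any degree, such that
$$\Phi^{-1}(\mathcal N_G)=\mathrm{SING}.$$
Its *dimension* is $\dim W$. The model is *symmetric* if for every $h\in H$ there is $\gamma\in GL(W)$ that preserves $I_G$ and satisfies $\Phi\circ h=\gamma\circ\Phi$.

For example, a model is symmetric if $H$ acts linearly on $W$, normalizes $G$, and makes $\Phi$ equivariant. The definition is patterned on the equivariant determinantal representations of Landsberg and Ressayre [LR]. For the non-commutative analogue of $\mathrm{SING}$, the identity map is a symmetric model of dimension $mn^2$.

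**Theorem B.** *Let $n,m\ge2$, and put $\kappa=\min(n,m)$ and $M=m\binom{n+\kappa}{\kappa}$.*

1. *Every symmetric model of $\mathrm{SING}_{n,m}$ has dimension at least $\lfloor n/k\rfloor^{k/500}$, for every integer $k\ge1$ with $m\ge2k+1$ and $n\ge4000k$.*
2. *Every symmetric model has dimension at least $M^c$, where $c>0$ is an absolute constant.*
3. *There is a symmetric model, with $\Phi$ linear, of dimension at most $M^2$.*

So the least dimension of a symmetric model is $M^{\Theta(1)}$. This is $2^{\Theta(n)}$ for $m=n$, and $(2n/m)^{\Theta(m)}$ for $2\le m\le n$. No attempt has been made to optimize the constants.

The symmetry hypothesis cannot be dropped. If only $SL_n\times SL_n$ is required to lift, there is a non-explicit linear model of dimension $mn^4$ (Proposition 10).

### Methods and credit

Theorem A combines [MW, Theorem 1.13] with an ergodic argument that replaces the Hilbert–Mumford criterion. It uses a tensor that is tight in Strassen's sense, together with Lyapunov's classical treatment of triangular systems.

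For Theorem B we construct a singular and a nonsingular tuple that differ in one sign. We show that the Kempf–Ness gradient flow of a small symmetric model cannot distinguish them. Hiding a sign by expansion is an idea familiar from [CFI] and [Gr]. A related use of the flow, for tensors with free support, appears in [BCL+]. Lemma 3 adapts an argument of Schwarz [S, Proposition 3.1].

## 2. Proof of Theorem A

### 2.1 Triangular systems

The following lemma is classical, and we include its proof.

**Lemma 1.** *Let $b_0,b_1,\ldots$ be a bounded sequence of invertible upper triangular $d\times d$ matrices. Put $D_i(N)=\prod_{r<N}(b_r)_{ii}$, and suppose that $\frac1N\log|D_i(N)|\to\lambda_i\in\mathbb R$ for each $i$. Then $\mathbb C^d$ has a basis $u_1,\dots,u_d$ with*
$$\limsup_{N\to\infty}\tfrac1N\log\|b_{N-1}\cdots b_0u_i\|\le\lambda_i .$$

*Proof.* Fix $i$. We construct a solution of $x(N+1)=b_Nx(N)$ whose coordinates all have exponential growth rate at most $\lambda_i$.

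Put $x_s(N)=0$ for $s>i$, and $x_i(N)=D_i(N)$. For $s=i-1,\dots,1$ in turn, we must solve
$$x_s(N+1)=(b_N)_{ss}x_s(N)+f(N),\qquad f(N)=\sum_{s'>s}(b_N)_{ss'}x_{s'}(N).$$
By induction, $f$ has growth rate at most $\lambda_i$. Take
$$x_s(N)=\begin{cases}\ \ D_s(N)\sum_{r<N}f(r)/D_s(r+1)&\text{if }\lambda_s\le\lambda_i,\\[2pt] -D_s(N)\sum_{r\ge N}f(r)/D_s(r+1)&\text{if }\lambda_s>\lambda_i.\end{cases}$$
The summands have growth rate at most $\lambda_i-\lambda_s$. So the second series converges, and in both cases $x_s$ has growth rate at most $\lambda_i$.

Set $u_i=x(0)$. The vectors $u_i$ are the columns of a unitriangular matrix, so they form a basis. ∎

### 2.2 Producing a nonsingular null vector

Let $\mathbf G=GL_m\times GL_n\times GL_n$ and $K=U_m\times U_n\times U_n$, and give $V$ its standard Hermitian norm. For $n,m\ge3$ define
$$Z=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,e_{\sigma(1)}\otimes e_{\sigma(2)}\otimes e_{\sigma(3)}+\sum_{j=4}^ne_3\otimes e_j\otimes e_j .$$
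The matrix $Z(t)$ is the direct sum of a skew-symmetric $3\times3$ matrix and $t_3I_{n-3}$. Hence $Z$ is singular.

Let $Y$ be obtained from $Z$ by deleting the three terms with $\sigma$ odd. Then $\det Y(t)=\pm t_1t_2t_3^{n-2}$, so $Y$ is nonsingular.

**Proposition 2.** *Let $\Gamma\subseteq\mathbf G$ be a semigroup with $KZ\subseteq\mathcal N_\Gamma$. Then $gY\in\mathcal N_\Gamma$ for some $g\in\mathbf G$.*

*Proof.* Put $c(l)=l$ for $l\le3$ and $c(l)=3-l$ for $l\ge4$. This function is injective. Call $i+j+c(l)$ the *level* of $e_i\otimes e_j\otimes e_l$. Every term of $Z$ has level $6$.

Order the three standard bases by increasing $i$, $j$ and $c(l)$ respectively. Let $B\subseteq\mathbf G$ consist of the triples that are upper triangular for these orders. By the QR decomposition, $\mathbf G=KB$.

An element $b=(A,P,Q)\in B$ sends $e_i\otimes e_j\otimes e_l$ to $A_{ii}P_{jj}Q_{ll}\,e_i\otimes e_j\otimes e_l$ plus terms of strictly lower level. Therefore
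$$|A_{ii}P_{jj}Q_{ll}|\le\|bZ\|\qquad\text{for all }(i,j,l)\in\operatorname{supp}Z.\tag{1}$$

For each $k\in K$, some $\gamma\in\Gamma$ satisfies $\|\gamma kZ\|<\frac12$. By compactness of $K$, we can always take $\gamma$ from one finite set $F\subseteq\Gamma$.

Let $\Omega$ be the set of sequences $(k_r,\gamma_r)_{r\ge0}$ in $K\times F$ such that, for all $r$,
$$b_r:=k_{r+1}^{-1}\gamma_rk_r\in B\qquad\text{and}\qquad\|b_rZ\|\le\tfrac12 .$$
This set is nonempty: given $k_r$, choose $\gamma_r\in F$ as above, and obtain $k_{r+1}$ from $\mathbf G=KB$. It is compact and metrizable in the product topology, and the shift maps it continuously into itself.

By the Krylov–Bogolyubov theorem, $\Omega$ carries a shift-invariant Borel probability measure. Apply Birkhoff's ergodic theorem to the logarithms of the moduli of the $m+2n$ diagonal entries of $b_0$. These are continuous functions on $\Omega$. We obtain a sequence in $\Omega$ for which, writing $b_r=(A_r,P_r,Q_r)$, all the averages
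$$\frac1N\sum_{r<N}\log|(A_r)_{ii}|,\qquad\frac1N\sum_{r<N}\log|(P_r)_{jj}|,\qquad\frac1N\sum_{r<N}\log|(Q_r)_{ll}|$$
converge. Call the limits $\lambda_i$, $\lambda'_j$ and $\lambda''_l$. By (1),
$$\lambda_i+\lambda'_j+\lambda''_l\le-\log2\qquad\text{for all }(i,j,l)\in\operatorname{supp}Z.$$

The $b_r$ lie in the compact set $KFK$. So Lemma 1 applies to each of the three factors and gives bases $(u_i)$, $(u'_j)$ and $(u''_l)$. For $(i,j,l)\in\operatorname{supp}Z$ we get
$$b_{N-1}\cdots b_0\,(u_i\otimes u'_j\otimes u''_l)\to0 .$$

Let $g_0\in\mathbf G$ carry the standard bases to these bases. Since $\operatorname{supp}Y\subseteq\operatorname{supp}Z$,
$$\|\gamma_{N-1}\cdots\gamma_0\,k_0g_0Y\|=\|b_{N-1}\cdots b_0\,g_0Y\|\to0 .$$
Take $g=k_0g_0$. ∎

### 2.3 Completion of the proof

**Zariski closures.** Let $\overline\Gamma$ be the Zariski closure of $\Gamma$ in $GL(W)$, which is again a semigroup. The set $\overline\Gamma w$ is constructible, so its Euclidean closure is the Zariski closure of $\Gamma w$. It therefore suffices to treat Euclidean closures.

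**Invariance.** Suppose that $\mathcal N=\mathcal N_\Gamma$ is a closed subvariety isomorphic to $\mathrm{SING}$. For $\gamma\in\Gamma$ we have $\Gamma\gamma w\subseteq\Gamma w$, so $\gamma^{-1}\mathcal N\subseteq\mathcal N$. The descending chain of varieties $\gamma^{-r}\mathcal N$ stabilizes, and hence $\gamma\mathcal N=\mathcal N$. The variety $\mathcal N$ is a cone, and we may replace $W$ by its linear span.

**The isomorphism can be taken linear.** For a point $x$ of an affine variety $S$, put $h_S(x)=\dim\mathcal O_{S,x}/\mathfrak m_x^n$. This is the corank of a matrix of Taylor coefficients depending polynomially on $x$, so it is upper semicontinuous. If $S$ is a cone, it follows that $h_S$ attains its maximum at $0$.

For $S=\mathrm{SING}$, the maximum is attained only at $0$. Indeed, $\mathrm{SING}$ contains every coordinate subspace of dimension less than $n$. So no nonzero form of degree less than $n$ vanishes on it, and $h_{\mathrm{SING}}(0)=h_V(0)$. On the other hand, suppose $X\in\mathrm{SING}$ has $X_i\ne0$. The determinant of the $i$-th matrix vanishes on $\mathrm{SING}$ and has order $n-\operatorname{rank}X_i<n$ at $X$. Thus $h_{\mathrm{SING}}(X)<h_V(0)$.

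An isomorphism $\mathcal N\to\mathrm{SING}$ therefore sends $0$ to $0$. The graded coordinate ring of a cone is the associated graded ring of its local ring at $0$. So the two graded coordinate rings are isomorphic. In degree one this gives a linear isomorphism $W\to V$ carrying $\mathcal N$ onto $\mathrm{SING}$.

**Conclusion.** We may now assume that $W=V$ and $\mathcal N_\Gamma=\mathrm{SING}$. By [MW, Theorem 1.13], $\Gamma\subseteq G_{n,m}\cup G_{n,m}\tau$.

The semigroup $\Gamma\cap G_{n,m}$ has the same null cone as $\Gamma$. Indeed, if $\gamma_rX\to0$ with all $\gamma_r\in G_{n,m}\tau$, then $\gamma_1\gamma_rX\to0$ and $\gamma_1\gamma_r\in G_{n,m}$.

Since $KZ\subseteq\mathrm{SING}$, Proposition 2 applies to the preimage of this semigroup in $\mathbf G$. It gives a nonsingular tuple in $\mathcal N_\Gamma$, a contradiction. ∎

## 3. The lower bounds in Theorem B

Fix a symmetric model $(G,W,\Phi)$. Write $D=\dim W$ and $\mathcal N=\mathcal N_G$.

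### 3.1 Normalizing the model

We use the Levi–Mostow theorem: a complex linear algebraic group is the semidirect product of its unipotent radical and a reductive subgroup, and every reductive subgroup is conjugate into that one.

**Lemma 3.** *After replacing $G$ by a reductive group with the same null cone, there are a reductive group $R\subseteq GL(W)$ containing $G$ as a normal subgroup, and an algebraic homomorphism $\rho:H\to R$, such that $\Phi(hX)=\rho(h)\Phi(X)$.*

*Proof.* Put $I=I_G$, and let $L\subseteq GL(W)$ be its stabilizer. The algebraic group
$$\{(h,\gamma)\in H\times L:\Phi\circ h=\gamma\circ\Phi\}$$
surjects onto $H$. Since $H$ is semisimple and simply connected, this surjection has an algebraic homomorphic section. This gives $\rho:H\to L$ making $\Phi$ equivariant.

Choose a Levi subgroup $R$ of $L$ containing $\rho(H)$. Conjugating $G$ within $L$ does not change $I_G$, so we may assume that $G\subseteq R$.

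Let $\mathfrak m$ be the ideal of $0\in W$, and choose a graded $R$-stable complement $E$ to $\mathfrak mI$ in $I$. The space $E$ generates $I$. Since $I$ is generated by invariants, $G$ acts trivially on $I/\mathfrak mI\cong E$.

Let $G'$ be the kernel of the action of $R$ on $E$. It is normal in $R$, hence reductive, and it contains $G$. Since $E$ consists of $G'$-invariants vanishing at $0$, we have $\mathcal N_{G'}\subseteq\mathcal N_G$. The reverse inclusion follows from $G\subseteq G'$. Replace $G$ by $G'$. ∎

Let $T\subseteq H$ be the diagonal torus. Its characters are represented by triples $(\xi,\eta,\zeta)\in\mathbb Z^m\times\mathbb Z^n\times\mathbb Z^n$, each component taken modulo constant vectors. We call a triple a *weight* if its character occurs in $W$. We use three standard facts.

* The set of weights is stable under permuting the coordinates within each component.
* If $(\xi,\eta,\zeta)$ is a weight and $\xi_i>\xi_j$, then $(\xi-e_i+e_j,\eta,\zeta)$ is a weight. This is the $\mathfrak{sl}_2$ string property.
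* Distinct integer vectors with the same coordinate sum remain distinct modulo constant vectors.

**Lemma 4.** *We have $D\ge\max(m,n)$.*

*Proof.* Let $X=(I_n,0,\dots,0)$. Since $\Phi(0)\in\mathcal N$ and $\Phi(X)\notin\mathcal N$, some homogeneous component $\Phi_d$ with $d\ge1$ is nonzero at $X$. The vector $\Phi_d(X)$ has $SL_m$-weight $de_1$. Permuting coordinates gives $D\ge m$, and the string property gives $D\ge d+1$.

If $SL_n\times SL_n$ acts nontrivially on $W$, then $D\ge n$. Otherwise, invariance of $\Phi_d$ under the centre of $SL_n$ forces $n\mid d$, and again $D\ge n$. ∎

### 3.2 The gradient flow

Let $T_c$ be the maximal compact subgroup of $T$. Choose a maximal compact subgroup $K_R\subseteq R$ containing $\rho(T_c)$, and a $K_R$-invariant Hermitian form on $W$. The weight spaces $W_\chi$ of $T$ are then mutually orthogonal.

Since $G$ is normal in $R$, the group $G\cap K_R$ is maximal compact in $G$. Hence $\mathfrak g=\operatorname{Lie}G$ is closed under taking adjoints.

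Let $\Pi:\operatorname{End}W\to\mathfrak g$ be the orthogonal projection for the form $\operatorname{tr}(AB^*)$. Define
$$\{u,v,w\}=\Pi(uv^*)\,w,\qquad\mu(w)=\Pi(ww^*).$$
The bracket is linear in $u$ and $w$, and antilinear in $v$. It is $T_c$-equivariant, because $\rho(T_c)$ is unitary and normalizes $\mathfrak g$. Thus
$$\{W_\chi,W_{\chi'},W_{\chi''}\}\subseteq W_{\chi-\chi'+\chi''}.\tag{2}$$

**Lemma 5.** *Let $W'\subseteq W$ be a subspace closed under the bracket. Let $J:W'\to W'$ be a unitary map satisfying $\{Ju,Jv,Jw\}=J\{u,v,w\}$. Then, for $w\in W'$, we have $w\in\mathcal N$ if and only if $Jw\in\mathcal N$.*

*Proof.* Consider the differential equation
$$\dot w=-\{w,w,w\}=-\mu(w)w .$$
Along a solution, $\frac{d}{ds}\|w\|^2=-2\|\mu(w)\|^2$. So solutions exist for all $s\ge0$. They stay in the orbit $Gw(0)$, because $\mu$ takes values in $\mathfrak g$.

We claim that $w(0)\in\mathcal N$ if and only if $w(s)\to0$. The "if" direction is immediate.

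For the converse, the Kempf–Ness theorem [KN] says that a vector with $\mu(w)=0$ has minimal norm in its $G$-orbit. So $\mu$ has no zero on the compact set of unit vectors in $\mathcal N$. Hence $\|\mu(w)\|\ge\delta\|w\|^2$ on $\mathcal N$, for some $\delta>0$. If $w(0)\in\mathcal N$, this gives $\frac d{ds}\|w\|^2\le-2\delta^2\|w\|^4$, and so $w(s)\to0$.

Solutions starting in $W'$ remain in $W'$, and $J$ maps them to solutions of the same norm. The lemma follows from the claim. ∎

### 3.3 The hard instances

We now prove Theorem B(1). Put $\ell=\lfloor n/k\rfloor\ge4000$ and $\varepsilon=1/500$. For $k<500$ the assertion follows from Lemma 4. So assume $k\ge500$, and suppose for a contradiction that
$$D<\ell^{\varepsilon k}.\tag{3}$$

**Lemma 6.** *There is a permutation $\pi$ of $[k]$ with the following property. If $S\subseteq[k]$ is a union of at most $3\varepsilon k$ intervals and $k/16\le|S|\le k/2$, then $|\pi(S)\setminus S|>3\varepsilon k$.*

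*Proof.* The binary entropy of $3\varepsilon=0.006$ is less than $0.06$. Hence
$$Q:=\sum_{i\le3\varepsilon k}\binom ki\le2^{0.06k}.$$
There are at most $Q^2$ sets $S$ as in the statement, since each is determined by the left and right endpoints of its maximal intervals. For each $S$, there are at most $Q^2$ sets $S'$ with $|S'|=|S|$ and $|S'\setminus S|\le3\varepsilon k$.

For a uniformly random $\pi$ and $s=|S|$, the set $\pi(S)$ is uniform among $\binom ks\ge(k/s)^s\ge2^{k/4}$ sets. So the probability that $\pi$ fails is at most $Q^42^{-k/4}<1$. ∎

Fix such a $\pi$. Identify $[n]$ with $\mathbb Z/n$, and define the *blocks*
$$B_i=\{(i-1)\ell+1,\dots,i\ell\},\qquad i\in[k].$$
For $j\in B_i$, put $\alpha(j)=i$ and $\beta(j)=\pi(i)$. Fewer than $k$ positions lie outside the blocks. For those, put $\alpha(j)=\beta(j)=k+1$.

For $x,y\in\mathbb C^n$ define
$$X_{x,y}=\sum_{j\in\mathbb Z/n}\bigl(x_j\,e_{\alpha(j)}\otimes e_j\otimes e_j+y_j\,e_{\beta(j)}\otimes e_j\otimes e_{j+1}\bigr).$$
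The matrix $X_{x,y}(t)$ is cyclic bidiagonal, and $\alpha$ and $\beta$ take each value equally often. Therefore
$$\det X_{x,y}(t)=\Bigl(\prod_jx_j+(-1)^{n-1}\prod_jy_j\Bigr)\prod_jt_{\alpha(j)} .$$
Let $X^\pm$ be the tuple with $x_1=\pm1$ and with all other $x_j$ and all $y_j$ equal to $1$. **Exactly one of $X^+$ and $X^-$ is singular.**

For $a=(p,q)\in\mathbb Z^n\times\mathbb Z^n$, let $|a|$ be the number of positions $j$ with $(p_j,q_j)\ne(0,0)$. Define an additive map $\omega(a)=(\xi,\eta,\zeta)$ by
$$\xi_i=\sum_{\alpha(j)=i}p_j+\sum_{\beta(j)=i}q_j,\qquad\eta_j=p_j+q_j,\qquad\zeta_j=p_j+q_{j-1}.$$
The torus $T$ multiplies the monomial $x^py^q$ by the character $\omega(a)$. By equivariance of $\Phi$,
$$\Phi(X_{x,y})=\sum_{a=(p,q)\ge0}x^py^q\,\varphi_a\qquad\text{with }\varphi_a\in W_{\omega(a)}.\tag{4}$$

### 3.4 A gap in the possible supports

**Lemma 7.** *If $\omega(a)=(\xi,\eta,\zeta)$ is a weight, then $\|\xi\|_1\le\varepsilon k\ell$.*

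*Proof.* The vector $\xi$ is supported on $[k+1]$. Let $d$ be the sum of its positive entries, and put $h=\lfloor d/(3k)\rfloor$.

We claim that every vector in $\{0,\dots,h\}^k$ appears in coordinates $k+2,\dots,2k+1$ of the first component of some weight, with the same coordinate sum as $\xi$. This is trivial if $h=0$.

If $h\ge1$, move units into those coordinates one at a time, always from the largest of the first $k+1$ coordinates. At most $kh$ moves are needed. Throughout, the positive entries among the first $k+1$ coordinates sum to at least $d-kh\ge(k+1)h$. So before each move, the source coordinate is at least $h$ and the target coordinate is at most $h-1$. By the string property, each move produces a weight. This proves the claim.

It follows that $D\ge(h+1)^k\ge(d/(3k))^k$. The same argument for the dual representation bounds the negative entries of $\xi$. By (3),
$$\|\xi\|_1\le6kD^{1/k}<6k\ell^\varepsilon\le\varepsilon k\ell .$$
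The last step uses $\ell^{0.998}\ge3000$, which holds for $\ell\ge4000$. ∎

**Lemma 8.** *If $\omega(a)$ is a weight and $|a|\le n/4$, then $|a|\le n/12$.*

*Proof.* Write $a=(p,q)$ and $\omega(a)=(\xi,\eta,\zeta)$.

Each of $\eta$ and $\zeta$ has at most $2|a|\le n/2$ nonzero entries. If one of them has $s$ nonzero entries, then permuting its coordinates gives $D\ge\binom ns$. Put $s_0=\lceil\varepsilon k\rceil\le k$. If $s\ge s_0$, then
$$D\ge\binom n{s_0}\ge(n/s_0)^{s_0}\ge\ell^{\varepsilon k},$$
contrary to (3). So each of $\eta$ and $\zeta$ has fewer than $\varepsilon k$ nonzero entries.

Call $i\in[k]$ *good* if $\eta$ and $\zeta$ both vanish on $B_i$, and *bad* otherwise. There are fewer than $2\varepsilon k$ bad indices.

If $i$ is good, there is an integer $c_i$ such that $p_j=c_i$ and $q_j=-c_i$ for all $j\in B_i$. If $i$ and $i+1$ are both good, then $c_i=c_{i+1}$, because $\zeta$ vanishes at the first position of $B_{i+1}$. Hence
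$$S=\{i\text{ good}:c_i\ne0\}$$
is a union of at most $2\varepsilon k+1\le3\varepsilon k$ intervals. Also $\ell|S|\le|a|\le n/4\le k\ell/2$, so $|S|\le k/2$.

Suppose that $i\in S$ and $\pi(i)\notin S$. Then either $\pi(i)$ is bad, or it is good with $c_{\pi(i)}=0$. In the second case,
$$|\xi_{\pi(i)}|=\ell\,|c_{\pi(i)}-c_i|\ge\ell .$$
By Lemma 7, the second case occurs at most $\varepsilon k$ times. Thus $|\pi(S)\setminus S|\le3\varepsilon k$, and Lemma 6 forces $|S|<k/16$.

Every position counted by $|a|$ lies in a block indexed by $S$, in a bad block, or outside the blocks. Therefore
$$|a|\le\Bigl(\frac k{16}+2\varepsilon k\Bigr)\ell+k\le\frac{k\ell}{12}\le\frac n{12}.\qquad∎$$

### 3.5 Proof of Theorem B(1)

Let
$$\mathcal A=\{a\in\mathbb Z^n\times\mathbb Z^n:\ |a|\le n/12\text{ and }\omega(a)\text{ is a weight}\}.$$

Distinct elements of $\mathcal A$ give distinct characters of $T$. To see this, suppose that $a,a'\in\mathcal A$ give the same character. Put $(p,q)=a-a'$ and $(\xi,\eta,\zeta)=\omega(a-a')$. Then $\eta$ and $\zeta$ are constant vectors with at most $n/3$ nonzero entries, so both vanish. Hence $q=-p$ and $p$ is constant. Since $|a-a'|\le n/6$, we get $a=a'$.

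We can therefore form the orthogonal direct sum
$$W'=\bigoplus_{a\in\mathcal A}W_{\omega(a)} .$$
Define a unitary map $J$ on $W'$ by letting it act as $(-1)^{p_1}$ on the summand indexed by $a=(p,q)$.

If $a,a',a''\in\mathcal A$, then $|a-a'+a''|\le n/4$. By Lemma 8, either $a-a'+a''\in\mathcal A$ or $W_{\omega(a-a'+a'')}=0$. So (2) shows that $W'$ is closed under the bracket. Since $a\mapsto(-1)^{p_1}$ is a group homomorphism, it also shows that $J$ preserves the bracket.

Suppose that $\varphi_a\ne0$ in (4), and write $\omega(a)=(\xi,\eta,\zeta)$. Since $a\ge0$, Lemma 7 gives
$$|a|\le\sum_j(p_j+q_j)=\|\xi\|_1\le\varepsilon k\ell\le n/12 .$$
So $a\in\mathcal A$. This step is the reason no bound on $\deg\Phi$ is needed.

It follows from (4) that $\Phi(X^\pm)\in W'$ and $\Phi(X^-)=J\Phi(X^+)$. By Lemma 5, either both of these vectors lie in $\mathcal N$ or neither does. But exactly one of $X^+$ and $X^-$ is singular. This contradiction shows that (3) is false. ∎

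### 3.6 Proof of Theorem B(2)

If $\kappa<4000$, Lemma 4 gives
$$M\le m(n+1)^\kappa\le D^{1+2\kappa}\le D^{8000}.$$

Otherwise take $k=\lfloor\kappa/4000\rfloor\ge\kappa/8000$. Then $m\ge2k+1$ and $n\ge4000k$. Moreover $\lfloor n/k\rfloor\ge\lfloor4000n/\kappa\rfloor\ge2en/\kappa$. By part (1),
$$\binom{n+\kappa}\kappa\le(2en/\kappa)^\kappa\le D^{4\cdot10^6}.$$
Since $m\le D$, the constant $c=10^{-7}$ works in both cases. ∎

## 4. Upper bounds

**Proposition 9.** *$\mathrm{SING}_{n,m}$ has a symmetric linear model of dimension at most $n^2\binom{n+m-1}{n}^2$, and one of dimension at most $m\binom{2n}n^2$.*

*Proof.* **First model.** Let $P_d$ be the space of forms of degree $d$ in $t_1,\dots,t_m$. Put
$$U=P_{n-1}\otimes\mathbb C^n,\qquad U'=P_n\otimes\mathbb C^n,\qquad W=\operatorname{Hom}(U,U').$$
Let $G=SL(U)$ act on $W$. Its null cone consists of the non-injective maps. Let $\Phi(X)$ be multiplication by $X(t)$.

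If $X$ is nonsingular, then $\Phi(X)$ is injective. Suppose instead that $X(t)$ has rank $r<n$ over $\mathbb C(t)$. Cramer's rule gives a nonzero kernel vector whose entries are forms of degree $r$. Multiplying it by $t_1^{n-1-r}$ gives a nonzero element of $\ker\Phi(X)$. So this is a model.

The group $H$ acts on $U$ and $U'$ by linear substitution in $t$ and change of basis in $\mathbb C^n$. The induced action on $W$ normalizes $G$ and makes $\Phi$ equivariant.

**Second model.** The exterior-algebra construction used here is related to one in [LR]. Put $A_j=\Lambda^j\mathbb C^n\otimes\Lambda^j\mathbb C^n$. The product
$$(u\otimes v)(u'\otimes v')=(u\wedge u')\otimes(v\wedge v')$$
makes $\bigoplus_jA_j$ a commutative algebra. Identify $A_n$ with $A_0=\mathbb C$ as $SL_n\times SL_n$-modules.

We have $X_i\in A_1$ and $X(t)^n=n!\det X(t)$ in this algebra. By commutativity, $X$ is singular exactly when all products $X_{i_1}\cdots X_{i_n}$ vanish.

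Multiplication by $X_i$ defines an operator $L_i$ on $A=A_0\oplus\dots\oplus A_{n-1}$ that raises degrees by one modulo $n$. Put $\Phi(X)=(L_1,\dots,L_m)\in\operatorname{End}(A)^m$, and let $G$ be the image of $GL(A)$ acting by simultaneous conjugation.

Suppose that $X$ is singular. Every product of $2n$ of the $L_i$ then vanishes, because on each $A_j$ it includes a full passage from $A_0$ back to $A_0$. So the $L_i$ are simultaneously strictly triangularizable, and $\Phi(X)\in\mathcal N_G$.

Suppose that $\det X(c)\ne0$ for some $c\in\mathbb C^m$. Then $(\sum_ic_iL_i)^n$ acts on $A_0$ by a nonzero scalar. So $\sum_ic_iL_i$ is not nilpotent, and $\Phi(X)\notin\mathcal N_G$.

The natural action of $H$ on $\operatorname{End}(A)^m$ normalizes $G$ and makes $\Phi$ equivariant. Finally, $\dim A\le\sum_j\binom nj^2=\binom{2n}n$. ∎

For $m\le n$ we have $n\binom{n+m-1}n\le m\binom{n+m}m=M$, so the first model has dimension at most $M^2$. For $m\ge n$, the second model has dimension at most $M^2$. This proves Theorem B(3).

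Finally, we show that Theorem B needs its symmetry hypothesis. The proof is a standard hitting-set argument in the spirit of Heintz and Schnorr [HS].

**Proposition 10.** *$\mathrm{SING}_{n,m}$ has a linear model of dimension $mn^4$ in which every element of $SL_n\times SL_n$ lifts to an element of $G$.*

*Proof.* Choose $c^{(1)},c^{(2)},\ldots\in\mathbb C^m$ successively. At step $r$, consider the common zero set of the polynomials $\det X(c^{(s)})$ with $s<r$. For generic $c^{(r)}$, the polynomial $\det X(c^{(r)})$ does not vanish identically on any component of this set that is not contained in $\mathrm{SING}$.

The maximal dimension of such components therefore drops at every step. They are cones different from $\{0\}$, so none remains after $mn^2$ steps.

Take $\Phi(X)=(X(c^{(r)}))_{r\le mn^2}$, and let $(SL_n\times SL_n)^{mn^2}$ act on the $mn^2$ matrices separately. Its null cone consists of the tuples in which every matrix is singular, so this is a model. The diagonal copy of $SL_n\times SL_n$ provides the lifts. ∎
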